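\documentclass[aps,pre,onecolumn]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Translational Modes in the Discrete Nonlinear Schr{\"o}dinger Model:\\ All Orders and All Lattice Spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponentially small translational eigenvalue of the site-centered and inter-site-centered solitary waves of the discrete nonlinear Schr{\"o}dinger equation. Two terms of its expansion in the lattice spacing $\eps$ are known from formal exponential asymptotics. We prove an expansion to all orders, for every finite-range coupling whose dispersion relation has a single nondegenerate global minimum, at zero wavenumber. The prefactor is an integral of a positive function, so it never vanishes. We also obtain two further terms, of relative size $\eps^2$ and $\eps^3$, which account for the discrepancy between the two-term formula and published multiprecision eigenvalues at small spacing. For nearest-neighbor coupling we then remove the assumption that $\eps$ is small. At every spacing there is exactly one single-humped wave of each type. The inter-site-centered wave is unstable, and the site-centered wave is spectrally stable in the symmetry class of the translational mode.
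\end{abstract}

\maketitle

\section{Introduction}

The discrete nonlinear Schr{\"o}dinger (DNLS) equation describes light in waveguide arrays and condensates in deep optical lattices, and it serves as an envelope equation for many other lattices~\cite{kev09}. Unlike its continuum limit, it is not invariant under continuous translations. The continuum soliton therefore gives rise to two pinned waves, one centered on a site and one centered between sites. Its zero translational eigenvalue becomes a pair $\pm\lambda$, which sets the pinning frequency of the first wave and the growth rate of the second.

This pair is exponentially small in the spacing $\eps$. Its scaling was found in~\cite{KK} by perturbing the Ablowitz-Ladik lattice. Lustri, Kevrekidis and Chapman~\cite{LKC} used formal exponential asymptotics to obtain, at unit frequency,
\begin{equation}\label{e:LKC}
|\lambda|\approx 316.355\left(1-\frac{\pi^2\eps}{48}\right)\eps^{-5/2}e^{-\pi^2/(2\eps)},
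\end{equation}
with the constant estimated from the late terms of a divergent series. The leading order was also derived in~\cite{Adriano}. Later formal studies treated dark solitons~\cite{LKP} and next-nearest-neighbor coupling~\cite{LAK}. In the latter problem the constant is hidden behind other Borel singularities and was extracted by Pad{\'e} approximation. The computations of~\cite{KAS} support \eqref{e:LKC} down to $|\lambda|\sim10^{-136}$.

Rigorous work has mainly addressed the stationary problem. Both waves exist at every spacing~\cite{QinXiao,Herrmann}, and their energy difference obeys an exponentially small upper bound~\cite{JW}. With nearest-neighbor coupling they are homoclinic orbits of a planar map. Asymptotic formulas for separatrix splitting have been proved for several families of such maps~\cite{Gelfreich,GB,MSS}, most recently for generalized standard maps~\cite{BGM}, and the associated series have been computed numerically~\cite{GSimo}. Those results concern the invariant curves of the map and not the spectrum of the lattice dynamics. The spectrum is understood rigorously at very large spacing~\cite{PKF}.

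In this paper we obtain two results. Theorem~\ref{t:small} proves an expansion of $\lambda$ to all orders for general finite-range coupling, with a prefactor that is always positive. It gives integral formulas for the first two coefficients in the natural expansion parameter. For nearest neighbors at unit frequency, these extend \eqref{e:LKC} to
\begin{equation}\label{e:preview}
|\lambda|\approx 316.36\left(1-\frac{\pi^2\eps}{48}-0.103\,\eps^2+0.039\,\eps^3\right)\eps^{-5/2}e^{-\pi^2/(2\eps)}.
\end{equation}
Theorem~\ref{t:all} establishes, for nearest neighbors and every $\eps>0$, the uniqueness of the two waves and their stability or instability to translational perturbations.

We work with wavenumbers throughout. Writing the Fourier transform as a hyperbolic secant times the solution of a Volterra equation is a formal device of Akylas and coworkers~\cite{AY,HAY}. Positivity in the Borel plane was used in~\cite{GS} to show that the splitting constant of the H{\'e}non map is nonzero, and expansions in even powers of the tail decay rate are standard in that literature. The additional observation here is that $\lambda^2$ is variational. Although it is generated at wavenumber $2\pi$, where the Volterra equation is singular, it can be computed from the wave on the first Brillouin zone alone. No late-order ansatz or inner matching is then needed.

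The paper is organized as follows. Section II introduces the model. Section III constructs the waves, and section IV treats their stability. Section V lists some questions that remain open.

\section{Model Setup}

We consider
\begin{equation}\label{e:dnls}
\ii\frac{dQ_n}{dt}+\frac{1}{\eps^2}\sum_{l=1}^{l_0}\gamma_l\,(Q_{n+l}-2Q_n+Q_{n-l})+|Q_n|^2Q_n=0,
\end{equation}
with real couplings $\gamma_l$. We set $D(\xi)=\sum_l\gamma_l(2-2\cos l\xi)$ and $\beta=\sum_l l^4\gamma_l$, and we assume that
\begin{equation}\label{e:hyp}
\sum_l l^2\gamma_l=1,\qquad D(\xi)>0\quad\text{for}\quad 0<\xi<2\pi.
\end{equation}
Thus $D=\xi^2-\beta\xi^4/12+\ldots$ near zero. The standard DNLS equation has $l_0=\gamma_1=\beta=1$. Next-nearest-neighbor coupling of relative strength $\mu$ satisfies \eqref{e:hyp} for all $\mu>-1/4$, once $\eps$ is replaced by $\eps/\sqrt{1+4\mu}$.

A real standing wave $Q_n=\sqrt2\,\eps^{-1}e^{\ii\omega t}u_n$ with $\omega>0$ satisfies
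\begin{equation}\label{e:stat}
Mu=2u^3,
\end{equation}
where $M$ is the difference operator with symbol $m(\xi)=\kappa+D(\xi)$ and $\kappa=\omega\eps^2$. We let $M$ act both on sequences and on functions of $x\in\mathbb{R}$. For small $\kappa$ we define $h\sim\sqrt\kappa$ by $m(\ii h)=0$, so that $\kappa=h^2+\Oh(h^4)$. For nearest neighbors, $h=2\,{\rm arcsinh}(\sqrt\kappa/2)$ for all $\kappa$. We abbreviate
\begin{equation}
a=\frac{\pi}{2h},\qquad \delta=e^{-2\pi a}=e^{-\pi^2/h},\qquad K=\frac{3\pi}{2}.
\end{equation}
By \eqref{e:hyp}, there is $c_*>0$ such that, for small $h$,
\begin{equation}\label{e:mlow}
m(\xi)\ge c_*(\xi^2+h^2)\quad\text{for}\quad|\xi|\le K.
\end{equation}

The center of the wave is $n_0=0$ (site-centered) or $n_0=1/2$ (inter-site-centered). Sequences are called even or odd with respect to $n_0$, and $\langle\cdot,\cdot\rangle$ is the $\ell^2$ inner product. A function $f(x)$ used as a sequence stands for its samples $f(n-n_0)$, whose $\ell^2$ norm is at most $C\|f\|_{H^1}$.

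Replacing $u$ by $u+p+\ii q$ and linearizing gives
\begin{equation}
\eps^2\dot p=L_-q,\qquad \eps^2\dot q=-L_+p,\qquad L_-=M-2u^2,\qquad L_+=M-6u^2.
\end{equation}
Even and odd perturbations decouple, and the translational mode is odd. We will find that $L_-$ is positive definite on odd sequences. A growth rate $\lambda$ then belongs to the odd spectrum precisely when $-\eps^4\lambda^2$ belongs to the spectrum of the self-adjoint operator
\begin{equation}
\mathcal{H}=L_-^{1/2}L_+L_-^{1/2}\quad\text{on odd sequences.}
\end{equation}

Our Fourier convention is $f(x)=\int\hat f(\xi)e^{\ii\xi x}d\xi$, so that $\widehat{fg}=\hat f*\hat g$. Poisson summation reads
\begin{equation}\label{e:poisson}
\sum_n f(n-n_0)=2\pi\sum_{j}e^{-2\pi\ii jn_0}\hat f(2\pi j).
\end{equation}
We write $P$ for the projection onto $|\xi|\le K$, and $(f\star g)(\xi)=\int_0^\xi f(\eta)g(\xi-\eta)\,d\eta$. The following consequence of the continuum limit is proved in Appendix~\ref{app:long}.

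\begin{lemma}\label{l:long}
There are $c_0,c_1>0$ such that the following holds for small $h$, whenever $\mathcal{V}$ is real and even and $|\mathcal{V}-h^2\sech^2hx|\le c_1h^2$.

(i) The operator $M-6\mathcal{V}$ on even sequences, and the operator $P(M-6\mathcal{V})$ on even functions in $PL^2$, have inverses of norm at most $1/(c_0h^2)$.

(ii) On odd sequences $M-2\mathcal{V}\ge c_0h^2$, and $M-6\mathcal{V}\ge c_0h^2$ on a subspace of codimension one.
\end{lemma}

\section{Series Solution}

The transform of the continuum soliton $h\sech hx$ is $w(\xi)=1/(2\cosh a\xi)$. A function with transform $\phi w$ satisfies \eqref{e:stat} if
\begin{equation}\label{e:phi}
m\phi=2T(\phi,\phi,\phi),\qquad T(f_1,f_2,f_3)=\frac{(f_1w)*(f_2w)*(f_3w)}{w}.
\end{equation}
We first solve this equation in powers of $h^2$. We then correct the series so that the equation holds exactly for $|\xi|\le K$.

\subsection{The convolution term}

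Let $\varpi(y)=\frac{\pi}{4}\sech^2(\pi y/2)$. This is an even probability density with variance $1/3$, and $\int_{hy<\eta}\varpi\,dy=\frac12(1+\tanh a\eta)$. Fubini's theorem gives the identity behind the Sommerfeld expansion,
\begin{align}
\frac12\int F(\eta)\,[\tanh a\eta+\tanh a(\xi-\eta)]\,d\eta&=\int\varpi(y)\int_0^\xi F(\eta+hy)\,d\eta\,dy\nonumber\\
&=\int_0^\xi F\,d\eta+\frac{h^2}{6}\,[F'(\xi)-F'(0)]+\Oh(h^4).\label{e:somm}
\end{align}
Here $F$, like the $f_i$ below, is smooth with derivatives of at most polynomial growth. The addition formulas give
\begin{align}
w(\eta)w(\xi-\eta)&=\frac{\tanh a\eta+\tanh a(\xi-\eta)}{4\sinh a\xi},\\
\frac{w(\xi-\eta)}{2\sinh a\eta}&=w(\xi)\left[\frac{\tanh a\eta+\tanh a(\xi-\eta)}{2}+\frac{1}{\sinh 2a\eta}\right].
\end{align}
The first of these, with \eqref{e:somm}, yields
\begin{equation}\label{e:two}
(f_1w)*(f_2w)=\frac{\xi\,b(\xi,h)}{2\sinh a\xi},\qquad b=\int\varpi(y)\int_0^1 f_1(t\xi+hy)\,f_2((1-t)\xi-hy)\,dt\,dy,
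\end{equation}
and the second then yields
\begin{align}
T={}&\int\varpi(y)\int_0^\xi(\eta+hy)\,b(\eta+hy,h)\,f_3(\xi-\eta-hy)\,d\eta\,dy\nonumber\\
&+h^2\int\frac{y}{\sinh\pi y}\,b(hy,h)\,f_3(\xi-hy)\,dy.\label{e:three}
\end{align}
This exact formula has three consequences.

(T1) $T$ is smooth in $(\xi,h)$, including at $h=0$, and it is even in $h$. Its Taylor coefficients in $h$ involve the $f_i$ and their derivatives only between $0$ and $\xi$. They are even in $\xi$ if the $f_i$ are even, and analytic near $\xi=0$ if the $f_i$ are.

(T2) At $h=0$ we have $T=f_1\star f_2\star f_3$. If $f$ is even and $f(0)=1$, then
\begin{equation}\label{e:T2}
T(f,f,f)=f\star f\star f+\tfrac12h^2(f\star f)'+\Oh(h^4).
\end{equation}
Indeed, \eqref{e:somm} gives $\xi b=f\star f+\frac13h^2f'+\Oh(h^4)$. Since $\int y/\sinh(\pi y)\,dy=1/2$, the coefficient of $h^2$ in \eqref{e:three} is $\frac13f'\star f+\frac16[(f\star f)'-f]+\frac12f$. This reduces to \eqref{e:T2} because $(f\star f)'=f+f'\star f$.

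(T3) The Taylor series of $T$ at $(\xi,h)=(0,0)$ vanishes on substituting $\xi=\ii h$. Each coefficient of this series depends on finitely many derivatives of the $f_i$ at zero, so it suffices to consider monomials $f_i$. Then $T$ is a polynomial in $(\xi,h)$, and $Tw$ is a multiple of the transform of a product of three derivatives of $\sech hx$. That product decays like $e^{-3h|x|}$, so $Tw$ is analytic for $|{\rm Im}\,\xi|<3h$. As $w$ has a pole at $\ii h$, the polynomial $T$ vanishes there.

\subsection{The series terms}

We now substitute $\phi=\sum_jh^{2j}\phi_j(\xi)$ into \eqref{e:phi}. Each $\phi_j$ will be real, even, smooth on $(-2\pi,2\pi)$ and analytic near zero. By (T1), the equation makes sense order by order on this interval.

\subsubsection{Calculating $\phi_0$}

At leading order,
\begin{equation}\label{e:phi0}
D\phi_0=2\,\phi_0\star\phi_0\star\phi_0,\qquad\phi_0(0)=1.
\end{equation}
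Consider even power series with the norm $\sum_k|f_k|\varrho^k$. The map $\mathcal{A}(f_1,f_2,f_3)=2\xi^{-2}f_1\star f_2\star f_3$ sends $(\xi^i,\xi^j,\xi^k)$ to $2\,i!\,j!\,k!\,\xi^{i+j+k}/(i+j+k+2)!$, so its norm is at most one. Equation \eqref{e:phi0} reads $(D/\xi^2)\phi_0=\mathcal{A}(\phi_0,\phi_0,\phi_0)$, and $D/\xi^2\to1$ in norm as $\varrho\to0$.

If $D/\xi^2$ is replaced by $1$, then $\phi_0=1$ is a solution. The linearization about it multiplies $\xi^k$ by $1-6/((k+1)(k+2))$, which has modulus at least $1/2$ for even $k$. For small $\varrho$, the contraction principle therefore gives a solution of \eqref{e:phi0} close to $1$, and the linearization about that solution is invertible.

Suppose that a smooth solution is known on $[0,\xi_1]$. Extend it smoothly in any way, and seek a correction that vanishes on $[0,\xi_1]$. For $\xi\le2\xi_1$, the terms that are nonlinear in the correction vanish. Since $D>0$, what remains is a linear Volterra equation of the second kind with smooth data, and this has a smooth solution. Repeating the step continues $\phi_0$ to $[0,2\pi)$. At a first zero of $\phi_0$, the right-hand side of \eqref{e:phi0} would be positive. Hence
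\begin{equation}\label{e:pos}
\phi_0>0\quad\text{on}\quad(-2\pi,2\pi).
\end{equation}

\subsubsection{Calculating $\phi_j$ for $j\ge1$}

Suppose that the first $j$ terms leave a residual $h^{2j}F_j(\xi)+\Oh(h^{2j+2})$ in \eqref{e:phi}. The next term must satisfy
\begin{equation}
D\phi_j-6\,\phi_0\star\phi_0\star\phi_j=-F_j.
\end{equation}
By (T3) and $m(\ii h)=0$, the Taylor series of the residual vanishes at $\xi=\ii h$. Its lowest term shows that $F_j(0)=0$. Thus $F_j/\xi^2$ is even and analytic near zero, and the invertible linearization above determines $\phi_j$ there. The Volterra equation continues it to $(-2\pi,2\pi)$. In particular, \eqref{e:T2} gives
\begin{equation}\label{e:phi1}
D\phi_1-6\,\phi_0\star\phi_0\star\phi_1=\phi_0'\star\phi_0.
\end{equation}
The lowest powers of $\xi$ in \eqref{e:phi0} and \eqref{e:phi1} show that $\phi_0=1+\beta\xi^2/6+\ldots$ and $\phi_1(0)=-\beta/12$.

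\subsection{Removing the algebraic error}

Fix a smooth even cutoff $\chi$, equal to one on $[-K,K]$ and supported in $(-2\pi,2\pi)$. For a large integer $N$, define $U$ by
\begin{equation}
\hat U=\Phi w,\qquad\Phi=\chi\sum_{j<N}h^{2j}\phi_j.
\end{equation}
Setting $\xi=hk$ in the Fourier integral shows that $U(x)=h\,\mathcal{U}(hx)$, where $\mathcal{U}$ is a smooth even function of $h$ with values in the Schwartz space. Its first terms are
\begin{equation}\label{e:Uexp}
\mathcal{U}(X)=\sech X+\beta h^2\left(\tfrac13\sech^3X-\tfrac14\sech X\right)+\Oh(h^4).
\end{equation}
We use the norms $\|f\|_y=\|e^{y|\xi|}\hat f\|_{L^2}$. By construction and (T1), the residual $R_0=MU-2U^3$ obeys $\|PR_0\|_{a-1}=\Oh(h^{2N})$.

We need to invert $P(M-6U^2)$ in this strongly weighted norm. Let $V=PV$ be even and let $P(M-6U^2)V=F$. Take $0\le y\le a-1$ and put $d=a-y$. For small $h$ we have $|\Phi|\le A=1+\sup|\chi\phi_0|$, so that $\|e^{y|\xi|}\hat U\|_{L^1}\le2A/d$. Young's inequality gives
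\begin{equation}
\|6U^2V\|_y\le24A^2d^{-2}\|V\|_y.
\end{equation}
Let $B^2=48A^2/c_*$. By \eqref{e:mlow}, the part of $V$ with $|\xi|>B/d$ has norm at most $\|F\|_y/(c_*h^2)+\frac12\|V\|_y$. The remaining part has norm at most $e^B\|V\|_{y'}$, where $y'=\max(0,y-d)$. Therefore
\begin{equation}
\|V\|_y\le2e^B\|V\|_{y'}+\frac{2}{c_*h^2}\|F\|_y.
\end{equation}
Starting from $y=a-1$, each use of this bound doubles $d$. We reach $y=0$, where Lemma~\ref{l:long}(i) applies, in at most $1+\log_2a$ steps. It follows that
\begin{equation}\label{e:inverse}
\|V\|_{a-1}\le h^{-\nu}\|F\|_{a-1},
\end{equation}
with an exponent $\nu\ge2$ that does not depend on $N$.

Take $N\ge\nu+2$ and consider
\begin{equation}
P(M-6U^2)V=P(-R_0+6UV^2+2V^3).
\end{equation}
On $[-K,K]$ the weighted $L^1$ norm of $\hat V$ is at most $\sqrt{2K}\,\|V\|_{a-1}$, so Young's inequality bounds the nonlinear terms uniformly in $h$. By \eqref{e:inverse} and the contraction principle, there is a real even solution $V=PV$ with $\|V\|_{a-1}=\Oh(h^{2N-\nu})$. We set
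\begin{equation}
W=U+V,\qquad R=MW-2W^3.
\end{equation}
Then
\begin{equation}\label{e:supp}
{\rm supp}\,\hat W\subset(-2\pi,2\pi),\qquad{\rm supp}\,\hat R\subset\{K\le|\xi|\le6\pi\},\qquad\|W\|_{a-1}+\|R\|_{a-1}\le C.
\end{equation}
Since $e^{-aK}=\delta^{3/4}$, the samples of $R$ and of each of its derivatives are $\Oh(\delta^{3/4})$ in $\ell^2$. Those of $W$ and its derivatives are $\Oh(1)$.

\subsection{The two pinned waves}

For $n_0=0$ or $1/2$, the samples of $W$ are even. Writing $u=W+r$ in \eqref{e:stat} gives
\begin{equation}\label{e:r}
(M-6W^2)r=-R+6Wr^2+2r^3.
\end{equation}
Lemma~\ref{l:long}(i) and the contraction principle provide an even solution with $\|r\|_{\ell^2}=\Oh(h^{-2}\delta^{3/4})$. We have thus found an exact wave satisfying, uniformly in $n$,
\begin{equation}\label{e:u}
u_n=h\sech h(n-n_0)+\Oh(h^3).
\end{equation}
The difference of two even $\ell^2$ solutions $u,\tilde u$ of this form is annihilated by $M-2(u^2+u\tilde u+\tilde u^2)$, and it vanishes by the same lemma. Hence $u$ does not depend on $N$ or $\chi$.

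\section{Stability}

\subsection{Small spacing}

\subsubsection{Reduction to an integral}

We use the odd sequence $v=W'$ as a trial vector. Differentiating the definition of $R$ gives
\begin{equation}
(M-6W^2)W'=R',\qquad(M-6W^2)W''=R''+12WW'^2.
\end{equation}
The first identity shows that
\begin{equation}\label{e:Lv}
L_+v=R'-12WW'r-6W'r^2=\Oh(h^{-2}\delta^{3/4}).
\end{equation}
The second, together with \eqref{e:r}, shows that $\langle12WW'^2,r\rangle=-\langle W'',R\rangle+\Oh(h^{-4}\delta^{3/2})$. Consequently
\begin{equation}\label{e:form1}
\langle L_+v,v\rangle=\sum_n(RW')'(n-n_0)+\Oh(h^{-4}\delta^{3/2}).
\end{equation}
The error is quadratic in $R$. This is why it was enough to solve \eqref{e:phi} up to a wavenumber $K>\pi$.

We apply \eqref{e:poisson} to the sum. The term $j=0$ vanishes, and by \eqref{e:supp} the terms with $|j|\ge2$ contribute $\Oh(\delta^2)$. The terms $j=\pm1$ give $-8\pi^2I\cos2\pi n_0$, where
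\begin{equation}
I=\int\xi\,\hat W(\xi)\,\hat R(2\pi-\xi)\,d\xi.
\end{equation}
Let $\sigma$ be a smooth step function with $\sigma=0$ for $\xi\le\pi/2$ and $\sigma(\xi)+\sigma(2\pi-\xi)=1$. By \eqref{e:supp}, the integrand vanishes for $\xi>\pi/2$. We may therefore replace the factor $\xi$ by $\xi-2\pi\sigma(\xi)$, which is odd about $\xi=\pi$.

Now insert $\hat R=m\hat W-2\hat W^{*3}$. The first term integrates to zero, because $m(2\pi-\xi)=m(\xi)$. The second is an integral of $\prod_i\hat W(\xi_i)$ over $\xi_1+\dots+\xi_4=2\pi$, in which symmetry allows $\xi$ to be replaced by $\pi/2$. Hence $I=-\pi\mathcal{J}$, and
\begin{equation}\label{e:form2}
\langle L_+v,v\rangle=8\pi^3\mathcal{J}\cos2\pi n_0+\Oh(h^{-4}\delta^{3/2}),\qquad
\mathcal{J}=\big[((1-4\sigma)\hat W)*\hat W^{*3}\big](2\pi).
\end{equation}
The derivation shows that $\mathcal{J}$ is independent of $\sigma$.

\subsubsection{Calculating $\mathcal{J}$}

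By the weighted bounds, replacing $W$ by $U$ changes $\mathcal{J}$ by $\Oh(h^{2N-\nu}\delta)$. Since $\hat U^{*3}=wT(\Phi,\Phi,\Phi)$, formula \eqref{e:two} at $\xi=2\pi$ gives
\begin{equation}
\frac{\mathcal{J}}{\delta}=\int\varpi(y)\int_{hy}^{2\pi+hy}[(1-4\sigma)\Phi](\eta)\;T(\Phi,\Phi,\Phi)(2\pi-\eta)\,d\eta\,dy+\Oh(h^{2N-\nu}).
\end{equation}
The integral is smooth and even in $h$, so
\begin{equation}\label{e:Jexp}
\mathcal{J}=\delta\,\big[J_0+J_1h^2+\dots+\Oh(h^{2N-\nu})\big].
\end{equation}
Write $\psi_j=\chi\phi_j$ and $G=\psi_0\star\psi_0$. From \eqref{e:somm} and (T2), with all functions evaluated at $2\pi$,
\begin{align}
J_0&=((1-4\sigma)\psi_0)\star\psi_0\star G,\\
J_1&=((1-4\sigma)\psi_1)\star\psi_0\star G+3((1-4\sigma)\psi_0)\star\psi_1\star G+\tfrac12((1-4\sigma)\psi_0)\star G'+\tfrac16\psi_0\star G'.
\end{align}
The last two terms combine to $\frac23[((1-3\sigma)\psi_0)\star G]'$.

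These numbers do not depend on $\sigma$, so we may let $\sigma$ tend boundedly to the indicator of $\xi>\pi$. Among nonnegative wavenumbers whose sum is at most $2\pi$, at most one exceeds $\pi$. After symmetrization, the factors $1-4\sigma$ and $1-3\sigma$ therefore both become the indicator that no wavenumber exceeds $\pi$. Let $\varphi_j$ equal $\phi_j$ on $[0,\pi]$ and zero elsewhere. We obtain
\begin{equation}\label{e:J}
J_0=\varphi_0^{*4}(2\pi),\qquad J_1=4\,(\varphi_1*\varphi_0^{*3})(2\pi)+\tfrac23\,(\varphi_0^{*3})'(2\pi).
\end{equation}
Thus $J_0$ is the integral of $\prod_{i=1}^4\phi_0(\xi_i)$ over the octahedron $0\le\xi_i\le\pi$, $\sum\xi_i=2\pi$. It is positive by \eqref{e:pos}.

\subsubsection{Calculating the effective mass}

We also require $\mathcal{M}=\langle L_-^{-1}v,v\rangle$. In the variable $X=hx$, the operator $h^{-2}(M-2U^2)$ has an expansion in $h^2$ on the Schwartz space. Its leading term $1-\partial_X^2-2\sech^2X$ is invertible on odd Schwartz functions. We can therefore solve $(M-2U^2)Z=U'$ through $N$ orders with
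\begin{equation}
Z=\sum_{j<N}h^{2j}Z_j(hx),\qquad Z_0=-\tfrac12X\sech X.
\end{equation}
Then $L_-Z=v+\Oh(h^{2N-\nu})$ in $\ell^2$. Lemma~\ref{l:long}(ii) and \eqref{e:poisson} give $\mathcal{M}=\int ZU'dx+\Oh(h^{2N-\nu-2})$, and this integral is $h$ times a series in $h^2$.

To find its first two terms, we use
\begin{equation}
(M-2U^2)(xU)=xR_0-\sum_l l\gamma_l\,[U(x+l)-U(x-l)]=xR_0-2U'-\tfrac{\beta}{3}U'''+\ldots.
\end{equation}
Integrating against $Z$, and using $Z=-xU/2+\Oh(h^2)$ in the last term, gives
\begin{equation}
\mathcal{M}=\frac14\int U^2dx+\frac{\beta}{12}\int xUU'''dx+\Oh(h^5).
\end{equation}
From \eqref{e:Uexp}, $\int U^2=2h-\beta h^3/9+\Oh(h^5)$ and $\int xUU'''=\frac32\int U'^2=h^3+\Oh(h^5)$. Hence
\begin{equation}\label{e:mass}
\mathcal{M}=\frac h2\left[1+\frac{\beta h^2}{9}+\dots+\Oh(h^{2N-\nu-3})\right].
\end{equation}

\subsubsection{The eigenvalue}

By Lemma~\ref{l:long}(ii) and the min-max principle, the spectrum of $\mathcal{H}$ below $g=c_0^2h^4$ consists of at most one simple eigenvalue. Consider the unit vector $\zeta=\mathcal{M}^{-1/2}L_-^{-1/2}v$. By \eqref{e:Lv} and \eqref{e:mass}, $\|\mathcal{H}\zeta\|=\Oh(h^{-5/2}\delta^{3/4})$. Such an eigenvalue $E$ therefore exists, and $|E|\le\|\mathcal{H}\zeta\|$. Temple's argument, which evaluates $(\mathcal{H}-E)(\mathcal{H}-g)\ge0$ on $\zeta$, gives
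\begin{equation}
0\le\frac{\langle L_+v,v\rangle}{\mathcal{M}}-E\le\frac{2\|\mathcal{H}\zeta\|^2}{g}=\Oh(h^{-9}\delta^{3/2}).
\end{equation}
We combine this with \eqref{e:form2}, \eqref{e:Jexp} and \eqref{e:mass}. The integer $N$ is arbitrary, while neither $\nu$ nor $E=-\eps^4\lambda^2$ depends on it. This proves our first result.

\begin{theorem}\label{t:small}
Assume \eqref{e:hyp}, and let $n_0\in\{0,1/2\}$. For small $\omega\eps^2$, the odd spectrum of the wave \eqref{e:u} contains a simple pair $\pm\lambda$ such that, for every $N$,
\begin{equation}\label{e:main}
\lambda^2=-\cos(2\pi n_0)\,\frac{16\pi^3J_0}{\eps^4h}\,e^{-\pi^2/h}\left[1+\sum_{j=1}^{N-1}C_jh^{2j}+\Oh(h^{2N})\right]\quad\text{as}\quad h\to0.
\end{equation}
The coefficients depend only on the couplings. With $J_0$ and $J_1$ given by \eqref{e:phi0}, \eqref{e:phi1} and \eqref{e:J},
\begin{equation}
J_0>0,\qquad C_1=\frac{J_1}{J_0}-\frac{\beta}{9}.
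\end{equation}
The rest of the odd spectrum is imaginary, with modulus at least a fixed multiple of $\omega$.
\end{theorem}

In particular, no choice of competing couplings satisfying \eqref{e:hyp} can exchange the roles of the two waves near the continuum limit.

For nearest neighbors, put $k=\eps\sqrt\omega$, so that $1/h=1/k+k/24-17k^3/5760+\Oh(k^5)$. Then \eqref{e:main} becomes
\begin{equation}\label{e:four}
|\lambda|=\frac{4\pi^{3/2}J_0^{1/2}}{\omega^{1/4}\eps^{5/2}}\,e^{-\pi^2/(2k)}\left[1-\frac{\pi^2}{48}k+A_2k^2+A_3k^3+\Oh(k^4)\right],
\end{equation}
where
\begin{equation}
A_2=\frac{\pi^4}{4608}+\frac{J_1}{2J_0}-\frac{5}{144},\qquad
A_3=\frac{17\pi^2}{11520}-\frac{\pi^6}{663552}-\frac{\pi^2}{48}\left(\frac{J_1}{2J_0}-\frac{5}{144}\right).
\end{equation}
The first two terms in the bracket are those predicted in~\cite{LKC}. The factor $\omega^{-1/4}$, which is absent there, is required by scaling.

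\subsubsection{Comparison with published values}

The hand evaluation described in Appendix~\ref{app:values} gives $J_0\approx201.74$ and $J_1\approx-36.09$. Hence $4\pi^{3/2}J_0^{1/2}\approx316.36$, $A_2\approx-0.103$ and $A_3\approx0.039$, as in \eqref{e:preview}. These decimals carry no certified error bound, and the theorems do not rely on them.

The new terms can be compared with the three eigenvalues at small spacing listed in Table 1 of~\cite{KAS}. In Table~\ref{tab} we divide each by $\eps^{-5/2}e^{-\pi^2/(2\eps)}$ and by the bracket in \eqref{e:four}, so an accurate bracket should leave a constant. With two terms the quotient drifts in the fourth digit. With four terms it is constant to the six digits published.

\begin{table}[h]
\begin{tabular}{cccc}
\hline
$\eps$ & \quad$|\lambda|$ from~\cite{KAS}\quad & \quad quotient, two terms\quad & \quad quotient, four terms\\
\hline
0.05 & $7.67378\times10^{-38}$ & 316.279 & 316.359\\
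0.02 & $3.87195\times10^{-101}$ & 316.346 & 316.359\\
0.015 & $1.51860\times10^{-136}$ & 316.352 & 316.359\\
\hline
\end{tabular}
\caption{Published eigenvalues at $\omega=1$, and the prefactor they imply under each truncation of \eqref{e:four}.}\label{tab}
\end{table}

\subsection{Arbitrary spacing}

The sign of $\lambda^2$ came from the positivity of a Fourier transform, and this mechanism does not require small $\eps$. We now take nearest-neighbor coupling and any $\kappa>0$. We call a solution of \eqref{e:stat} \emph{single-humped} if it is in $\ell^2$, positive, even and nonincreasing in $|n-n_0|$. Such a solution decays exponentially, since it is an eigenvector of $L_-$ below the essential spectrum. For sequences we write
\begin{equation}
\hat u(\xi)=\frac{1}{2\pi}\sum_nu_ne^{-\ii\xi(n-n_0)},\qquad\widehat{uv}(\xi)=\int_{-\pi}^{\pi}\hat u(\eta)\hat v(\xi-\eta)\,d\eta.
\end{equation}

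\subsubsection{Waves with positive transform}

We use an invariant cone, as in~\cite{Herrmann}, with an additional condition on the transform. Let $\mathcal{C}\subset\ell^2$ consist of the nonnegative even sequences that are nonincreasing in $|n-n_0|$ and for which $\hat u$ is nonnegative and nonincreasing on $(0,\pi)$. This is a closed convex cone, and it contains the indicator of the central site or sites.

The cone is closed under products. For $n_0=0$, the condition on $\hat u$ says that it is nonnegative and symmetric decreasing on a circle of length $2\pi$. For $n_0=1/2$ we have $\hat u(2\pi-\xi)=-\hat u(\xi)$, and the condition says exactly that $\hat u$ is symmetric decreasing on a circle of length $4\pi$. Convolution on a circle preserves symmetric decreasing functions. Indeed, up to constants they are superpositions of indicators of centered arcs, and the overlap of two arcs cannot grow as their centers separate.

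The cone is also preserved by $M^{-1}$. This operator multiplies $\hat u$ by $1/m$, which is positive and decreasing on $(0,\pi)$, and it convolves $u$ with the symmetric decreasing kernel $e^{-h|n|}/(2\sinh h)$.

The set of $u\in\mathcal{C}$ with $\langle Mu,u\rangle\le1$ is weakly compact. On it $u_n^2\le C/(1+|n|)$, so $\sum u_n^4$ is weakly continuous and has a maximizer $u\ne0$. Let $z\in\mathcal{C}$ be the positive multiple of $M^{-1}u^3$ with $\langle Mz,z\rangle=1$. It is the unique maximizer of $\langle u^3,\cdot\rangle$ on the set. By convexity,
\begin{equation}
\sum z_n^4\ge\sum u_n^4+4\langle u^3,z-u\rangle,
\end{equation}
which forces $z=u$. A multiple of $u$ is therefore a single-humped solution of \eqref{e:stat}. Its transform is analytic, nonnegative and nonincreasing on $(0,\pi)$, so
\begin{equation}\label{e:hatpos}
\hat u>0\quad\text{on}\quad(-\pi,\pi).
\end{equation}
For $n_0=0$, the equation $m\hat u=2\widehat{u^3}$ extends this to $\xi=\pm\pi$. Appendix~\ref{app:unique} shows that there is no other single-humped solution.

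\subsubsection{The quadratic form}

Let $\theta$ be real, odd and bounded on $(-\pi,\pi)$, and let $u^\tau$ be the real sequence with transform $e^{\ii\tau\theta}\hat u$ on this interval. Comparing a function with others of the same Fourier modulus is the idea of Fourier rearrangement~\cite{LS}, which we use here in infinitesimal form.

The wave $u$ is a critical point of $\frac12\langle Mu,u\rangle-\frac12\sum u_n^4$. The second derivative of this action along $u^\tau$ at $\tau=0$ is therefore $\langle L_+v,v\rangle$, where $\hat v=\ii\theta\hat u$. The quadratic part of the action does not depend on $\tau$. Evaluating the quartic part by \eqref{e:poisson} gives
\begin{equation}\label{e:identity}
\langle L_+v,v\rangle=\pi\sum_{j=-1}^{1}\cos(2\pi jn_0)\int_{\Sigma_j}\Big(\sum_{i=1}^4\theta(\xi_i)\Big)^2\prod_{i=1}^4\hat u(\xi_i)\,d\xi_1d\xi_2d\xi_3,
\end{equation}
where $\Sigma_j=\{|\xi_i|<\pi,\ \sum\xi_i=2\pi j\}$. By continuity, this holds for all odd $\theta\in L^2$.

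For $n_0=0$, every real odd $v$ has this form, so $L_+\ge0$ on odd sequences. If zero belonged to the spectrum of this restriction, it would be an eigenvalue with an exponentially decaying eigenvector. The corresponding $\theta$ would be continuous and periodic, with $\sum\theta(\xi_i)=0$ whenever $\sum\xi_i\in2\pi\mathbb{Z}$. Taking $\xi_4=0$ shows that $\theta$ would be additive, and a bounded additive function vanishes. Thus $L_+$ is positive definite on odd sequences.

For $n_0=1/2$, we choose $\theta(\xi)=\xi$. The term $j=0$ vanishes, and \eqref{e:hatpos} gives
\begin{equation}
\langle L_+v,v\rangle=-8\pi^3\int_{\Sigma_1}\prod_{i=1}^4\hat u(\xi_i)\,d\xi_1d\xi_2d\xi_3<0.
\end{equation}
There is only one negative odd direction. To see this, note that $\Delta_n=u_{n+1}-u_n$ satisfies
\begin{equation}\label{e:Delta}
M\Delta=Y\Delta,\qquad Y_n=2(u_n^2+u_nu_{n+1}+u_{n+1}^2),\qquad Y_n\ge6u_n^2\quad\text{for}\quad n\le-1.
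\end{equation}
We have $\Delta_0=0$. Also $\Delta_n>0$ for $n\le-1$, since a zero there would force both neighbors to vanish. Hence $L_+\ge M-Y\ge0$ on sequences supported in $n\le-1$. It follows that $L_+\ge0$ on the odd sequences with $v_0=v_1=0$, which form a subspace of codimension one.

In both cases $L_-u=0$ with $u>0$. Zero is then the simple lowest eigenvalue of $L_-$, which is consequently positive definite on odd sequences. Finally, $\mathcal{H}-L_-^2$ is compact, so the negative spectrum of $\mathcal{H}$ consists of eigenvalues. We have proved our second result.

\begin{theorem}\label{t:all}
For nearest-neighbor coupling, every $\eps,\omega>0$ and each $n_0\in\{0,1/2\}$, there is exactly one single-humped wave. For small $\omega\eps^2$ it is the wave of Theorem~\ref{t:small}. The odd spectrum of the site-centered wave is imaginary and does not contain zero. The odd spectrum of the inter-site-centered wave contains exactly one nonzero real pair and is otherwise imaginary.
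\end{theorem}

\section{Conclusions \& Outlook}

We have expressed the translational eigenvalue of DNLS solitary waves through the interaction of four wavenumbers in the first Brillouin zone whose sum is $2\pi$. Near the continuum limit this proves the formal prediction of~\cite{LKC}, extends it to all orders and to general finite-range coupling, and supplies two further terms. For nearest neighbors, the same interaction determines the translational stability of both waves at every spacing.

Several questions remain. Theorem~\ref{t:all} does not address even perturbations of the site-centered wave, whose stability depends on the monotonicity of the power in $\omega$. The series \eqref{e:main} is the same for both waves, so the difference between their values of $|\lambda|$ lies beyond all of its orders. It would also be of interest to treat dark solitons~\cite{LKP}, for which there is no spectral gap, and lattices in higher dimensions.

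\appendix

\section{The continuum limit of the linear operators}\label{app:long}

We prove Lemma~\ref{l:long}. For $s=2,6$, write $M-s\mathcal{V}=M^{1/2}(1-s\mathcal{B})M^{1/2}$ with $\mathcal{B}=M^{-1/2}\mathcal{V}M^{-1/2}$. In the case of functions, all operators are compressed by $P$.

First take $\mathcal{V}=h^2\sech^2hx$. Put $\xi=hk$ and $m_h(k)=m(hk)/h^2$, and let $S(k)=\Oh(e^{-|k|})$ be the transform of $\sech^2$. On $PL^2$, the operator $\mathcal{B}$ has kernel
\begin{equation}
\frac{S(k-k')}{\sqrt{m_h(k)m_h(k')}},\qquad|k|,|k'|\le K/h,
\end{equation}
which we extend by zero. On sequences the range is $|k|,|k'|\le\pi/h$, and the numerator has the additional terms $\pm S(k-k'+2\pi j/h)$ with $j\ne0$. Their sum is at most $Ce^{-(\pi/h-|k|)}e^{-(\pi/h-|k'|)}$, so by \eqref{e:mlow} they contribute $o(1)$ to the Hilbert-Schmidt norm.

Since $m_h\to1+k^2$, dominated convergence shows in both cases that $\mathcal{B}$ converges in Hilbert-Schmidt norm to
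\begin{equation}
\mathcal{B}_0=(1-\partial_X^2)^{-1/2}\sech^2X\,(1-\partial_X^2)^{-1/2}.
\end{equation}
By the P{\"o}schl-Teller spectrum, the nonzero eigenvalues of $\mathcal{B}_0$ are $1/(j(j+1))$ for $j\ge1$. They are simple, with parity $(-1)^{j-1}$. On even functions $1-6\mathcal{B}_0$ thus has no spectrum in $(-2,1/2)$. On odd functions $1-2\mathcal{B}_0\ge2/3$, and $1-6\mathcal{B}_0\ge7/10$ on a subspace of codimension one.

A general $\mathcal{V}$ changes $\mathcal{B}$ by at most $c_1/c_*$ in norm. These gaps therefore persist for small $c_1$ and $h$, and the lemma follows from $M\ge c_*h^2$.

\section{Uniqueness of single-humped waves}\label{app:unique}

Put $c=\cosh h$, so that \eqref{e:stat} reads $u_{n+1}+u_{n-1}=2cu_n-2u_n^3$. Let $u\ne\tilde u$ be single-humped with the same center. Their difference $z=u-\tilde u$ satisfies
\begin{equation}
Mz=\tilde Yz,\qquad\tilde Y=2(u^2+u\tilde u+\tilde u^2).
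\end{equation}
Far to the left $\tilde Y<\kappa$, so by the maximum principle $z$ has a strict sign there. We label the solutions so that this sign is positive. The identity $\langle Mu,\tilde u\rangle=\langle u,M\tilde u\rangle$ gives $\sum u\tilde u(u^2-\tilde u^2)=0$, so $z$ is not positive everywhere. There is thus $j\le-1$ with $z_n>0$ for $n\le j$ and $z_{j+1}\le0$.

For $n\le j$ we have $\tilde Y_n<6u_n^2\le Y_n$, with $Y$ and $\Delta$ as in \eqref{e:Delta}. Summation by parts gives
\begin{equation}\label{e:green}
z_j\Delta_{j+1}-z_{j+1}\Delta_j=\sum_{n\le j}(\tilde Y_n-Y_n)z_n\Delta_n<0.
\end{equation}
Hence $\Delta_{j+1}<0$, which is possible only if $n_0=0$ and $j=-1$. In that case let $v$ be the odd sequence equal to $z$ for $n<0$. With $L_+$ linearized about $u$,
\begin{equation}\label{e:neg}
\langle L_+v,v\rangle<\langle(M-\tilde Y)v,v\rangle=2z_{-1}z_0\le0.
\end{equation}
We will show that $\hat u>0$, so that \eqref{e:neg} contradicts \eqref{e:identity}.

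We need two bounds on $\rho=u_1/u_0$. The equation at $n=0$ gives $u_0^2=c-\rho$. Since $u=2M^{-1}u^3$ is a positive superposition of translates of $e^{-h|n|}$, ratios of neighboring values lie in $[e^{-h},e^h]$. The same statements hold for $\tilde u$.

For the first bound, $\Delta_0=-\Delta_{-1}$ turns \eqref{e:green} into $z_{-1}>-z_0$. The equation $(2c-\tilde Y_0)z_0=2z_{-1}$ then gives $\tilde Y_0>2c+2$. On the other hand, $\tilde Y_0\le3(u_0^2+\tilde u_0^2)\le6c-3\rho-3e^{-h}$. Therefore
\begin{equation}\label{e:rho1}
\rho<\tfrac13(4c-2)-e^{-h}.
\end{equation}

For the second bound, the recurrence telescopes to
\begin{equation}\label{e:logc}
u_n^2-u_{n+1}u_{n-1}=\sum_{i\le n}2u_iu_{i-1}(u_i^2-u_{i-1}^2).
\end{equation}
The bound on neighboring ratios gives $2u_iu_{i-1}\ge(u_i^2+u_{i-1}^2)/c$. At $n=0$ we obtain $u_0^2(1-\rho^2)\ge u_0^4/c$, which simplifies to $\rho\le1/c$.

The right-hand side of \eqref{e:rho1} increases with $h$, while $1/c$ decreases. At $e^h=2.3$ both are below $0.732$. Hence $\rho^3<2/5$ for every $h$. By \eqref{e:logc} the sequence $u$ is log-concave, so $t_n=(u_n/u_0)^3\le(2/5)^n$ for $n\ge0$.

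The Dirichlet kernels $\mathcal{D}_n(\xi)=\sin((n+\frac12)\xi)/\sin(\xi/2)$ satisfy $\mathcal{D}_n\ge-(2n+1)/3$. Indeed, the minima for $n=1,2$ are $-1$ and $-5/4$, and for $n\ge3$ we have $\mathcal{D}_n\ge-1/\sin(\pi/(2n+1))\ge-(2n+1)/3$. Abel summation now gives
\begin{equation}
\frac{2\pi\,\widehat{u^3}}{u_0^3}=\sum_{n\ge0}(t_n-t_{n+1})\mathcal{D}_n\ge1-2t_1-\frac23\sum_{n\ge2}t_n\ge\frac{1}{45}.
\end{equation}
Thus $\hat u=2\widehat{u^3}/m>0$, and uniqueness follows.

It remains to check that the wave \eqref{e:u} is single-humped for small $h$. Put $X=h(n-n_0)$. The second difference $(\kappa-2u_n^2)u_n$ is negative for $|X|\le1/2$, so $u$ decreases away from its center there. For $1/4\le X\le2$, the first difference is $-h^2\sech X\tanh X+\Oh(h^3)<0$. For $X\ge1$ we have $2u_n^2<\kappa$, and the maximum principle shows that $u$ is positive and decreasing.

\section{Evaluating the constants}\label{app:values}

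For nearest neighbors, $D$ has no complex zeros in $0<|\xi|<2\pi$, and the Volterra equations continue $\phi_0$ and $\phi_1$ analytically to this disc. Their Taylor series therefore converge geometrically on $[0,\pi]$. Write $\phi_0=\sum b_k\xi^{2k}/(2k)!$ and $\phi_1=\sum d_k\xi^{2k}/(2k)!$, and put $g_n=\sum_kb_kb_{n-k}$. Equations \eqref{e:phi0} and \eqref{e:phi1} become
\begin{align}
\sum_{k=0}^n(-1)^{n-k}\binom{2n+2}{2k}b_k&=\sum_{k=0}^ng_{n-k}b_k,\\
\sum_{k=0}^n(-1)^{n-k}\binom{2n+2}{2k}d_k&=3\sum_{k=0}^ng_{n-k}d_k+\tfrac12(g_{n+1}-b_{n+1}).
\end{align}
The first is the inner recurrence of~\cite{LKC}, up to normalization and signs. They give
\begin{align*}
b_k&:\quad1,\ \tfrac13,\ \tfrac{13}{36},\ \tfrac{478}{675},\ 2.114420,\ 8.828392,\ 48.94378,\ 347.6164,\ 3079.162,\ 33300.9,\\
d_k&:\quad-\tfrac1{12},\ -\tfrac1{216},\ 0.0225617,\ 0.104135,\ 0.509854,\ 3.05408,\ 22.6381,\ 205.708,\ 2260.96.
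\end{align*}
With $G_j=\varphi_j*\varphi_0$, the quantities in \eqref{e:J} are
\begin{align}
J_0&=2\int_0^\pi G_0(\eta)G_0(2\pi-\eta)\,d\eta\approx201.74,\\
4(\varphi_1*\varphi_0^{*3})(2\pi)&=4\int_0^\pi[G_1(\eta)G_0(2\pi-\eta)+G_0(\eta)G_1(2\pi-\eta)]\,d\eta\approx-30.56,\\
(\varphi_0^{*3})'(2\pi)&=\int_0^\pi\phi_0'(\eta)G_0(2\pi-\eta)\,d\eta-\phi_0(\pi)G_0(\pi)\approx-8.29.
\end{align}
The decimals were obtained by hand from the listed coefficients, with the tails of the series extrapolated from the ratios of successive terms. The values $G_j(\eta)$ were summed termwise. The five-point Gauss-Legendre rule was used for $G_j(2\pi-\eta)$ and for the outer integrals.

\end{document}
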